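# Universal transverse force on a large vortex in a disordered superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the transverse force on a slowly moving vortex with a large core, in a lattice superconductor with random non-magnetic impurities of any fixed strength. Its coefficient tends to $2\pi\hbar(\rho_S-\rho_N)$, where $\rho_S$ and $\rho_N$ are the densities per spin of the disordered superconducting and normal states at the same chemical potential. The proof uses the exact Bogoliubov–de Gennes eigenstates, with no random-matrix or relaxation-time assumption. In two dimensions the law holds at zero temperature, for strictly adiabatic motion, in individual samples. At low temperature it holds in two and three dimensions, whether or not the electrons are localized. The value $2\pi\hbar\rho_S$ proposed by Ao and Zhu survives in this limit only when the normal state has no Fermi sea.

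*Keywords:* vortex dynamics; transverse force; Berry phase; disorder

## 1. Motivation

In a clean superfluid at zero temperature, the Berry phase fixes the coefficient $B$ of the transverse force $B\,{\bf v}_v\times\hat{\bf z}$ on a vortex at $2\pi\hbar\rho_S$ [1]. Ao and Zhu [2,3] argued that non-magnetic impurities leave this value unchanged. They expanded the exact states in clean ones, modelled the coefficients by random matrices, and averaged the derivatives of those coefficients to zero.

Kinetic theory predicts instead an almost complete cancellation once the scattering rate exceeds the core level spacing [4,5]. The remainder $2\pi\hbar(\rho_S-\rho_N)$ is known from effective-action arguments [6]. Mozyrsky and Chubukov [7] derived it microscopically for a continuous core spectrum and left open the contribution of discrete levels. That contribution is the disputed one, since in a clean vortex it restores the full force. Core level crossings are also known to shift the Berry phase in clean lattice models [8].

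The value $2\pi\hbar(\rho_S-\rho_N)$ is thus due to earlier authors. Here we prove it with the discrete levels retained, starting from the coefficient used by Ao and Zhu. The result is nonperturbative in the disorder, covers both localized and extended electrons, and shows that the force is self-averaging. We know of no earlier proof in a microscopic disordered model.

We set $\hbar$, the lattice constant and the hopping to one. On $\mathbb Z^d$, $d=2,3$, let
$$
(h\psi)(x)=-\sum_{|y-x|=1}\psi(y)+(V_x-\mu)\psi(x).
$$
The $V_x$ are independent, with a common bounded density $p$ of compact support. Let $\nu$ be the density of states measure of $h+\mu$.

Let $r$ be the distance from the vortex axis. The sample $\mathcal D$ is the region $r\le\Lambda\xi$, where $\Lambda\ge1$ is fixed but arbitrary. It has $L\ge\xi$ layers if $d=3$, and $L=1$ if $d=2$. With $h_{\mathcal D}$ the restriction of $h$ to the sample,
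$$
H=\begin{pmatrix}h_{\mathcal D}&\Delta\\ \Delta^*&-h_{\mathcal D}\end{pmatrix},\qquad
\Delta(x)=\Delta_0\,\phi\Big(\frac{x_\perp-R}{\xi}\Big).
$$
The profile $\phi:\mathbb R^2\to\mathbb C$ is $C^2$ with bounded derivatives. It satisfies $|\phi(u)|\ge c|u|$ for $|u|\le\Lambda$, and $\phi(u)=(u_1+iu_2)/\Lambda$ for $|u|=\Lambda$.

As in [2], the core is large on the scale of the impurities. All limits are $\xi\to\infty$ at fixed disorder, and $\Delta_0\in(0,1]$ may depend on $\xi$ in any way. We write
$$\kappa=\Delta_0/\xi ,$$
which is the order of the level spacing in a clean core [9].

Let $H\Psi_k=E_k\Psi_k$ and $F^j=\partial H/\partial R_j$, all at $R=0$. For a kernel $K$ put
$$
B[K]=\frac1L\sum_{k,m}K(E_k,E_m)\,{\rm Im}\,(F^1_{km}F^2_{mk}).
$$
The transverse coefficient per layer is
$$
B(T,\gamma)=B[K_{f,\gamma}],\qquad K_{f,\gamma}(E,E')=\frac{f(E)-f(E')}{(E-E')^2+\gamma^2},\tag{1}
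$$
where $f$ is the Fermi function at temperature $T$. The rate $\gamma$ switches on the vortex velocity in the Kubo formula and is unrelated to impurity scattering. For $\gamma=0$, Eq. (1) is the sum over transitions from which Eq. (1) of [2] is obtained [3]. In particular,
$$
B(0,0)=\frac2L\sum_{E_k<0}{\rm Im}\langle\partial_1\Psi_k|\partial_2\Psi_k\rangle
$$
is the Berry curvature of the ground state.

With $n(e,\Delta)=\frac12\big(1-e/\sqrt{e^2+\Delta^2}\big)$, define
$$
B_*=2\pi(\rho_S-\rho_N),\qquad \rho_S=\int n(E-\mu,\Delta_0)\,\nu(dE),\qquad \rho_N=\nu((-\infty,\mu)).\tag{2}
$$
By Anderson's theorem, $\rho_S$ is the density $\rho_0$ of [2].

We say that the Simon–Wolff condition (SW) holds at $\mu$ if, almost surely, $h\psi=\delta_x$ has an $\ell^2$ solution for every $x$ [10]. It holds outside the spectrum, and at every $\mu$ for strong disorder [11].

**Theorem 1.** *Let $d=2$. Suppose that (SW) holds at $\mu$, or that $\Delta_0\xi\to0$. Then*

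1. *$B(0,0)-B_*\to0$ in probability;*
2. *$\mathbb E\,|B(0,\alpha\kappa)-B_*|\to0$ for every $\alpha>0$;*
3. *$\min_k|E_k|/\kappa\to\infty$ in probability.*

*If $V_x$ is uniform on $[-w,w]$, then for every $w>0$ these conclusions hold for $\nu$-almost every $\mu$.*

The last sentence uses the recent proof of two-dimensional localization [12]. The next theorem uses no localization. This matters because the insensitivity was claimed for samples in which localization is negligible [3], and weak disorder in three dimensions does leave extended states [13].

**Theorem 2.** *Let $d=2$ or $3$, and let $p$ be any density as above. For Lebesgue-almost every $\mu$ and all $\theta,\alpha>0$,*
$$
\limsup_{\xi\to\infty}\ \mathbb E\,\big|B(\theta\sqrt\kappa,\alpha\kappa)-B_*\big|\le C\,\theta^2/\alpha ,
$$
*where $C$ does not depend on $\theta$ or $\alpha$.*

In the BCS scaling $\Delta_0\xi\sim1$, the temperature here is a fixed fraction of the gap, and $\gamma$ is a fixed fraction of the clean level spacing. Letting $\theta\to0$ gives $B_*$, however small $\alpha$ is.

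## 2. Demonstration

Transitions at energies of order one will give $B_*$. The main work is to show that the low core levels add nothing.

Constants $C$ may depend on $p,\mu,\phi,\Lambda$. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm, $\tau_j$ for the Pauli matrices, and
$$
\Pi_s={\bf 1}(|H|\le s),\qquad N(s)=L^{-1}{\rm Tr}\,\Pi_s .
$$
Since $\sum_m|F^j_{km}|^2\le\|F^j\|^2\le C\kappa^2$,
$$
|K(E,E')|\le g(E)+g(E')\quad\Longrightarrow\quad|B[K]|\le C\kappa^2L^{-1}{\rm Tr}\,g(H).\tag{3}
$$
Because $\kappa\xi\le1$, this also gives $|B[K]|\le C\sup|K|$.

### Counting the core levels

The potential enters $H$ with both signs, so Wegner's monotonicity argument [14] does not apply. At zero energy, particle–hole symmetry (class C of [15]) takes its place.

**Lemma 1.** *For $x\in\mathcal D$ and $s>0$,*
$$\mathbb E\big[{\rm tr}\,\Pi_s(x,x)\,\big|\,V_z,\ z\ne x\big]\le4\pi\|p\|_\infty s .$$

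*Proof.* Let $G=(H-is)^{-1}$, so that $\Pi_s\le2s\,{\rm Im}\,G$. The Schur complement formula gives $G(x,x)^{-1}=V_x\tau_3-\Sigma$, where $\Sigma$ is independent of $V_x$ and ${\rm Im}\,\Sigma\ge s$.

Complex conjugation followed by $\tau_2$ anticommutes with $H-is$. This forces $\Sigma=id_0+\sum_jd_j\tau_j$ with real coefficients and $d_0>0$. Hence
$$
{\rm Im\,tr}\,G(x,x)=\frac{2d_0}{(V_x-d_3)^2+d_0^2+d_1^2+d_2^2},
$$
whose integral over $V_x$ is at most $2\pi$. ∎

In particular, zero is almost surely not an eigenvalue, and $\mathbb EN(s)\le Cs\xi^2$.

Next we square the Hamiltonian:
$$
H^2=h_{\mathcal D}^2+|\Delta|^2+W,\qquad
W_{xy}=-W_{yx}=\begin{pmatrix}0&\Delta(x)-\Delta(y)\\ \Delta^*(y)-\Delta^*(x)&0\end{pmatrix}\tag{4}
$$
for neighbours $x,y\in\mathcal D$. The other entries of $W$ vanish. Thus $W$ is a current operator, with $\|W\|\le C\kappa$. Put $J(s)=L^{-1}|{\rm Tr}\,\Pi_sW|\le C\kappa N(s)$. Since $|\Delta|\ge c\kappa r$, Eq. (4) yields
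$$
\|h_{\mathcal D}\Pi_s\|^2\le s^2+C\kappa,\qquad
c^2\kappa^2L^{-1}\|r\,\Pi_s\|_2^2\le s^2N(s)+J(s).\tag{5}
$$
Use Lemma 1 on $r\le a$ and Eq. (5) on $r>a$. For any $a\ge1$,
$$
\mathbb EN(s)\le Csa^2+\frac{s^2\,\mathbb EN(s)+\mathbb EJ(s)}{c^2\kappa^2a^2}.\tag{6}
$$
Taking $a^2$ to be a large multiple of $(s^2+\kappa)/\kappa^2$ gives
$$
\mathbb EN(s)\le C\Big(\frac s\kappa+\frac{s^3}{\kappa^2}\Big).\tag{7}
$$

The first term has the size of the level count in a clean core. To remove it we must show that the current $J$ is small, and for this we need an auxiliary fact about the normal state. Let $v=i[h,X_j]$ be a component of the velocity, and let
$$\bar v_t=t^{-1}\int_0^te^{it'h}\,v\,e^{-it'h}\,dt' .$$

**Lemma 2.** $\mathbb E\|\bar v_t\delta_0\|^2\to0$ *as* $t\to\infty$.

*Proof.* Conjugation by $e^{ith}$ is a unitary group on the Hilbert space of translation-covariant random operators with squared norm $\mathbb E\|A\delta_0\|^2$ [16]. By the mean ergodic theorem, $\bar v_t$ converges in this norm to the same invariant limit $\bar v$ as $t\to+\infty$ and as $t\to-\infty$.

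Since $\|\bar v_t\|\le2$, there is a deterministic sequence $t_n\to\infty$ such that $\bar v_{\pm t_n}\to\bar v$ strongly, almost surely. The limit is self-adjoint and commutes with $h$. Complex conjugation maps $\bar v_t$ to $-\bar v_{-t}$, and so maps $\bar v$ to $-\bar v$.

Consider a conjugation-invariant subspace that reduces $h$ and $\bar v$, and on which $h$ has simple spectrum. There $\bar v$ is a real function of $h$, hence even under conjugation, hence zero. This applies to the singular subspace, because the singular spectrum of the Anderson model with a single-site density is almost surely simple [17].

Let $\mathcal H_1$ be the absolutely continuous part of the cyclic subspace of $\delta_0$. It remains to show that $\mathcal H_1$ reduces $\bar v$.

Resample $V_0$. This gives $h'=h+\lambda|\delta_0\rangle\langle\delta_0|$, with $\lambda\ne0$ almost surely. The operator $h'$ has the same law as $h$, and its own limit $\bar v'$. We have $e^{ith}(X_j/t)e^{-ith}=X_j/t+\bar v_t$, and finitely supported vectors are a common core for these operators. Strong resolvent convergence therefore gives
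$$
e^{ith}g(X_j/t)e^{-ith}\to g(\bar v)\qquad(t=\pm t_n)
$$
for bounded continuous $g$, and likewise for $h'$.

The wave operators $\Omega_\pm=\text{s-lim}_{t\to\pm\infty}\,e^{ith'}e^{-ith}P_{ac}$ exist and are complete [18]. Pass to the limit in
$$
\big[e^{ith'}g(X_j/t)e^{-ith'}\big]e^{ith'}e^{-ith}=e^{ith'}e^{-ith}\big[e^{ith}g(X_j/t)e^{-ith}\big].
$$
This gives $\bar v'\Omega_\pm=\Omega_\pm\bar v$ for both signs. Hence $\bar v$ commutes with $S=\Omega_+^\dagger\Omega_-$.

For a rank-one perturbation, $S=1$ on $\mathcal H_{ac}\ominus\mathcal H_1$. On $\mathcal H_1$ it is multiplication by
$$\frac{1+\lambda G_0(E-i0)}{1+\lambda G_0(E+i0)},\qquad G_0(z)=\langle\delta_0,(h-z)^{-1}\delta_0\rangle$$
[18]. This factor differs from one wherever ${\rm Im}\,G_0(E+i0)>0$. So $\mathcal H_1=\mathcal H_{ac}\ominus\ker(S-1)$, which reduces $\bar v$. We conclude that $\bar v\delta_0=0$. ∎

**Lemma 3.**

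*(a) Under the hypotheses of Theorem 1, $\mathbb EN(A\kappa)\to0$ for every $A>0$.*

*(b) For almost every $\mu$ and every $\theta>0$, $\limsup\sqrt\kappa\,\mathbb EN(\theta\sqrt\kappa)\le C\theta^3$.*

*Proof.* If $\kappa\xi^2=\Delta_0\xi\to0$, both claims follow from $\mathbb EN(s)\le Cs\xi^2$. Passing to subsequences, we may therefore assume that $\kappa\xi^2$ is bounded below.

Let $s=A\kappa$ in case (a) and $s=\theta\sqrt\kappa$ in case (b). It suffices to prove
$$
\mathbb EJ(s)=o(s).\tag{8}
$$
Indeed, Eq. (6) with $a=2s/(c\kappa)$ then gives (b). With $a=\varepsilon\kappa^{-1/2}$ it gives $\limsup\mathbb EN(A\kappa)\le CA\varepsilon^2$ for every $\varepsilon>0$, which is (a).

In proving (8), constants may also depend on $A$, $\theta$ and the lower bound on $\kappa\xi^2$. Write $\Pi=\Pi_s$. By (7), $\mathbb E\|\Pi\|_2^2\le CLs/\kappa$.

*Cutoff.* Fix $0<\varepsilon<1$ and set
$$\ell=\min(\Lambda\xi,\ \varepsilon^{-1/4}\kappa^{-1/2}),\qquad \mathcal U=\{x\in\mathcal D:r\le\ell\},$$
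$$\chi(x)=\min\big(1,\ {\rm dist}(x,\mathbb Z^d\setminus\mathcal U)/(\varepsilon\ell)\big),\qquad Y=\chi\Pi ,$$
with $Y$ extended by zero to $\mathbb Z^d$.

At most $C\varepsilon\ell^2L\le C\sqrt\varepsilon L/\kappa$ sites of $\mathcal U$ have $\chi\ne1$. Apply Lemma 1 to these sites, and Eq. (5) to $\mathcal D\setminus\mathcal U$. This gives $\mathbb E\|\Pi-Y\|_2^2\le C\sqrt\varepsilon\,Ls/\kappa$, and so
$$
\mathbb E\,|{\rm Tr}\,\Pi W-{\rm Tr}\,Y^\dagger WY|\le C\varepsilon^{1/4}Ls .
$$
It is thus enough to show that $\mathbb E|{\rm Tr}\,Y^\dagger WY|=o(Ls)$ at fixed $\varepsilon$. From $hY=\chi h_{\mathcal D}\Pi+[h,\chi]\Pi$ and (5),
$$
\|hY\|\le C_\varepsilon\sqrt\kappa,\qquad\|hY\|_2\le C_\varepsilon\sqrt\kappa\,\|\Pi\|_2,\qquad|\mathcal U|\le C_\varepsilon L/\kappa.\tag{9}
$$

*Case (a).* Fix a bond $(x,y)$ with $y=x+e_j$. Let $\psi_x,\psi_y$ be real $\ell^2$ solutions of $h\psi_x=\delta_x$ and $h\psi_y=\delta_y$.

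By spectral averaging [10], the operator $h$ with site $x$ deleted almost surely has no $\ell^2$ null vector. Hence $\psi_x(x)\ne0$, and $\psi=\psi_y-\psi_x\,\psi_y(x)/\psi_x(x)$ satisfies
$$
\psi(x)=0,\qquad h\psi=\delta_y+\beta\delta_x,\qquad\beta\in\mathbb R .
$$
This $\psi$ is the unique $\ell^2$ solution of an equation on $\mathbb Z^2\setminus\{x\}$, so it does not depend on $V_x$.

Call the bond good if $\|\psi\|\le\varrho$ and the part of $\psi$ farther than $\varrho$ from $x$ has norm at most $\eta$. Given $\eta>0$, choose $\varrho$ so that each bond is bad with probability at most $\eta^2$.

Let $Y(x)$ be the two rows of $Y$ at site $x$. By (4), the bond contributes
$$
{\rm tr}\,\big[Y(x)^\dagger W_{xy}Y(y)-Y(y)^\dagger W_{xy}Y(x)\big]\tag{10}
$$
to ${\rm Tr}\,Y^\dagger WY$.

Being bad is independent of $V_x$, so Lemma 1 gives
$$\mathbb E\sum_{\rm bad}\|Y(x)\|_2^2\le C\eta^2s|\mathcal U|\le C_\varepsilon\eta^2 .$$
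By Cauchy–Schwarz, the bad bonds contribute at most $C_\varepsilon\kappa\eta$ in expected absolute value.

Since $\beta$ is real, (10) is unchanged if $Y(y)$ is replaced by
$$
Z_{xy}=Y(y)+\beta Y(x)=\sum_z\psi(z)\,(hY)(z).
$$
Split $\psi$ at distance $\varrho$ from $x$. Estimate the near part with the Hilbert–Schmidt norm of $hY$ and the far part with its operator norm. By (9),
$$
\sum_{{\rm good},\,x\in\mathcal U}\|Z_{xy}\|_2^2\le C_\varrho\|hY\|_2^2+C\eta^2|\mathcal U|\,\|hY\|^2\le C_{\varepsilon,\varrho}\,\kappa N(s)+C_\varepsilon\eta^2 .
$$
By Cauchy–Schwarz again, the good bonds contribute at most $\kappa(C_\varepsilon\eta+o(1))$. As $\eta$ is arbitrary, (8) follows.

*Case (b).* Taylor expansion in (4) gives $W=\sum_{j=1,2}b_jv_j+O(\kappa/\xi)$ in operator norm on $\mathcal D$, where
$$
b_j=i\begin{pmatrix}0&-\partial_j\Delta\\ \partial_j\Delta^*&0\end{pmatrix},\qquad\|b_j\|\le C\kappa,\qquad\|[h,b_j]\|\le C\kappa/\xi .
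$$
The remainder contributes $o(Ls)$. Fix $j$ and drop the index.

Integrating the Heisenberg equation gives $v=\bar v_t-i[h,D_t]$ with $\|D_t\|\le t$. Letting $h$ act on $Y$ or on $b^\dagger Y$, we find
$$
|{\rm Tr}\,Y^\dagger b\,[h,D_t]Y|\le C_\varepsilon t\,\kappa\,(\sqrt\kappa+\xi^{-1})\,\|\Pi\|_2^2 .
$$
At fixed $t$ this has expectation $o(Ls)$.

In the remaining term, insert $(h+i\sqrt\kappa)^{-1}(h+i\sqrt\kappa)$ and use (9):
$$
|{\rm Tr}\,Y^\dagger b\,\bar v_tY|\le C_\varepsilon\kappa^{3/2}\,\|\Pi\|_2\,\|{\bf 1}_{\mathcal U}\bar v_t(h+i\sqrt\kappa)^{-1}\|_2 .\tag{11}
$$
Define the finite measure $\sigma_t(I)=\mathbb E\|{\bf 1}_I(h+\mu)\,\bar v_t\delta_0\|^2$, summed over $j=1,2$. It does not depend on $\mu$. Let $\sigma_t'$ be the density of its absolutely continuous part. By translation invariance and Fatou's theorem on Poisson integrals, for almost every $\mu$,
$$
\mathbb E\|{\bf 1}_{\mathcal U}\bar v_t(h+i\sqrt\kappa)^{-1}\|_2^2\le2|\mathcal U|\int\frac{\sigma_t(dE)}{(E-\mu)^2+\kappa}\le C_\varepsilon L\kappa^{-3/2}\big(\sigma_t'(\mu)+o(1)\big).
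$$
Hence (11) has expectation at most $C_\varepsilon Ls\,(\sigma_t'(\mu)+o(1))^{1/2}$.

By Lemma 2, $\int\sigma_t'(\mu)\,d\mu\to0$. Fatou's lemma then gives $\liminf_t\sigma_t'(\mu)=0$ along the integers, for almost every $\mu$. This proves (8). ∎

### The high-energy transitions

Let $f_\delta$ equal $1$ below $-\delta$, equal $0$ above $\delta$, and be linear in between. Put $K_\delta=K_{f_\delta,\delta}$.

**Lemma 4.** $\displaystyle\lim_{\delta\to0}\limsup_{\xi\to\infty}\mathbb E\,|B[K_\delta]-B_*|=0$.

*Proof.* The kernel $K_\delta$ is continuous, and the spectrum of $H$ lies in a fixed compact interval. Since $|B[K]|\le C\sup|K|$, we may find the large-$\xi$ behaviour of $B[K_\delta]$ by approximating $K_\delta$ uniformly with polynomials.

A monomial gives $L^{-1}{\rm Im\,Tr}\,(H^aF^1H^bF^2)$. This is a sum of terms of size $O(\kappa^2)$, each involving only the sites within distance $a+b$ of some $x$. Freezing $\Delta$ and $F^j$ at their values at $x$, and discarding the sites near the boundary, costs $O(1/\xi)$ in total. The dependence between terms has finite range, so the variance tends to zero.

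With $\Delta$ and $F^j$ frozen, all operators commute with $h$. The mean is therefore a $\nu$-integral of the same expression for a $2\times2$ matrix. Up to an error vanishing in $L^1$, uniformly in $\Delta_0$, we obtain
$$
B[K_\delta]\simeq\int\nu(dE)\int_{|u|\le\Lambda}b_\delta(E-\mu,u)\,d^2u .
$$
Here $b_\delta(e,u)$ is the sum defining $B[K_\delta]$, evaluated for $\begin{pmatrix}e&z\\z^*&-e\end{pmatrix}$ with $z=\Delta_0\phi(u)$ and derivatives taken in $u$.

This matrix has eigenvalues $\pm\mathcal E=\pm\sqrt{e^2+|z|^2}$. Its lower eigenvector is $(-\sqrt n\,e^{i\vartheta},\sqrt{1-n})$, where $n=n(e,|z|)$ and $\vartheta=\arg z$. The Berry curvature of this vector is $dn\wedge d\vartheta$, so
$$
b_\delta\,d^2u=w_\delta(\mathcal E)\,dn\wedge d\vartheta,\qquad w_\delta(\mathcal E)=\min\Big(1,\frac{\mathcal E}\delta\Big)\frac{4\mathcal E^2}{4\mathcal E^2+\delta^2}.
$$
For $e\ne0$, Stokes' theorem and the boundary values of $\phi$ give
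$$
\int b_\delta\,d^2u=2\pi\int_0^{\Delta_0}w_\delta\big(\sqrt{e^2+y^2}\big)\,\partial_yn(e,y)\,dy .
$$
Now $n$ is monotone in $y$, and $w_\delta$ is increasing. So this integral differs from $2\pi[n(e,\Delta_0)-{\bf 1}_{e<0}]$ by at most $2\pi[1-w_\delta(|e|)]$. The measure $\nu$ has a density bounded by $\|p\|_\infty$ [14], so the $\nu$-integral of this error tends to zero with $\delta$. ∎

### Proof of the theorems

Let $K^{\zeta,\gamma}$ be the kernel in (1) with $f={\bf 1}_{E<\zeta}$. For $|\zeta|\le\delta$ and $\gamma\le\delta$, the difference $K^{\zeta,\gamma}-K_\delta$ satisfies the hypothesis of (3) with
$$
g(E)=\frac{6}{(E-\zeta)^2+\gamma^2}\quad(|E|\le\delta),\qquad g(E)=\frac{\delta^2}{E^4}\quad(|E|>\delta).
$$
To see this, suppose first that both energies lie outside $[-\delta,\delta]$. The numerators then agree and vanish unless the energies have opposite signs, and the kernels differ by at most $\delta^2/(E-E')^4$. If instead $|E|\le\delta$, note that $K^{\zeta,\gamma}\ne0$ requires $|E-E'|\ge|E-\zeta|$, while $|K_\delta|\le\delta^{-2}\le5/[(E-\zeta)^2+\gamma^2]$.

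Hence
$$
|B[K^{\zeta,\gamma}]-B[K_\delta]|\le\frac{C\kappa^2}L\sum_{|E_k|\le\delta}\frac1{(E_k-\zeta)^2+\gamma^2}+\frac{C\kappa^2\delta^2}L\sum_{|E_k|>\delta}\frac1{E_k^4}.\tag{12}
$$
Integrate by parts and use (7). The last term of (12) has expectation at most $C(\kappa/\delta+\delta)$. In the same way, for $0<s\le\delta$,
$$
\mathbb E\,\frac{\kappa^2}L\sum_{s<|E_k|\le\delta}\frac1{E_k^2}\le C\Big(\frac\kappa s+\delta\Big).\tag{13}
$$

*Theorem 1.* Here $N$ is an integer. By Lemma 3(a), with probability tending to one there is no level in $[-A\kappa,A\kappa]$. This is statement 3.

On that event, (12) with $\zeta=\gamma=0$ and (13) with $s=A\kappa$ bound $|B(0,0)-B[K_\delta]|$ by a variable of mean at most $C(A^{-1}+\delta+\kappa/\delta)$. Apply Markov's inequality and Lemma 4, and then let $A\to\infty$ and $\delta\to0$. This gives statement 1.

For $\gamma=\alpha\kappa$, the levels in $[-A\kappa,A\kappa]$ add at most $CN(A\kappa)/\alpha^2$ to (12). The mean of this tends to zero, which gives statement 2.

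For the last sentence of the theorem we use two results.

- For independent uniform site potentials on $\mathbb Z^2$, the spectrum is almost surely pure point at every positive disorder strength [12].
- For almost every $E$, the event $\Gamma(E):=\lim_{\eta\downarrow0}\|(h+\mu-E-i\eta)^{-1}\delta_0\|^2<\infty$ has probability $0$ or $1$ [19].

Let $I$ be the set of energies where this probability is $0$. By Fubini's theorem, $\{E\in I:\Gamma(E)<\infty\}$ is almost surely a Lebesgue null set. After $V_0$ is resampled, all eigenvalues in $I$ with weight at the origin lie in this set, and spectral averaging gives it zero mean weight [10]. Pure point spectrum therefore forces $\nu(I)=0$. Finally, $\Gamma(\mu)<\infty$ means that $h\psi=\delta_0$ has an $\ell^2$ solution. By translation invariance, (SW) holds for $\nu$-almost every $\mu$. ∎

*Theorem 2.* Let $T=\theta\sqrt\kappa$ and $\gamma=\alpha\kappa$. We have
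$$B(T,\gamma)=\int q(\zeta)\,B[K^{\zeta,\gamma}]\,d\zeta,\qquad q=-f'\le T^{-1}e^{-|\zeta|/T}.$$
The range $|\zeta|>\delta$ contributes at most $Ce^{-\delta/T}(\gamma^{-2}+\delta^{-2})$ to $|B(T,\gamma)-B[K_\delta]|$, and this tends to zero.

On the remaining range we use (12). Splitting the integral at $|\zeta-E|=|E|/2$ gives
$$
\int\frac{q(\zeta)\,d\zeta}{(E-\zeta)^2+\gamma^2}\le\frac{C}{T\gamma}\,e^{-|E|/2T}+\frac4{E^2}\,{\bf 1}_{|E|>T}.
$$
By (13), the second term contributes at most $C(\kappa/T+\delta)$ in the mean, and $\kappa/T\to0$. The first contributes at most
$$
\frac{C}{\theta\alpha}\int_0^\infty e^{-y/2}\,\sqrt\kappa\;\mathbb EN(y\theta\sqrt\kappa)\,dy .
$$
The integrand is dominated by means of (7). By Lemma 3(b), the upper limit of this expression is at most $C\theta^2/\alpha$. Lemma 4 and $\delta\to0$ complete the proof. ∎

We end with the consequences and the limits of these results. The coefficient $B_*$ is independent of the core profile, the sample radius and the impurity configuration. The impurities enter only through $\nu$. It agrees with the value in [2] exactly when $\rho_N=0$.

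The bound on the density of $\nu$ gives $|B_*|\le\pi\|p\|_\infty\Delta_0$. At weak coupling the transverse force therefore tends to zero, while $2\pi\rho_S$ stays finite. This happens although, by statement 3 of Theorem 1, the lowest core level lies far above the clean spacing. The cancellation thus needs no broadening of the core levels.

As in Eq. (1), the order parameter is prescribed. It is not recomputed self-consistently in each sample, and there is no electromagnetic field. We obtain no rate of convergence, and under (SW) Theorem 1 may require $\xi$ to exceed the localization length. At $\gamma=0$ we prove convergence in probability, but not convergence of the mean.
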